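\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ka}{\mathfrak{k}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\el}{\mathfrak{l}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\def\<{\langle}
\def\>{\rangle}
\def\proof{\noindent{\it Proof: }}
\def\qed{\hspace{5pt}\rule{4pt}{7pt}\par\medskip}
\begin{document}

\title{On curvature-adapted hypersurfaces of symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
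\maketitle

\begin{abstract}
We extend Tojeiro's description of the hypersurfaces of $\Sf^n\times\R$ and $\Hy^n\times\R$ with a canonical principal direction to the curvature-adapted hypersurfaces of every simply connected symmetric space. On a dense open subset, such a hypersurface is built from a Lagrangian submanifold of an adjoint orbit and a hypersurface of a flat. We find all the Lagrangian submanifolds that occur when each irreducible noncompact factor is Euclidean or real hyperbolic, assuming nothing about the normal vector or the principal curvatures. This settles, in particular, all products of space forms and all spaces of compact type. In an irreducible space of compact type, the hypersurface is invariant under a Hermann action as soon as its normal Jacobi operator has three distinct nonzero eigenvalues. For the remaining noncompact factors we give the classification when the normal vector is generic. It covers the quaternionic and Cayley hyperbolic spaces, where there are examples with nonconstant principal curvatures.
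\end{abstract}

\section{Introduction}

The hypersurfaces of $\Sf^n\times\R$ and $\Hy^n\times\R$ for which the tangent component $T$ of $\partial/\partial t$ is a principal direction were described by Tojeiro \cite{To}. Where the angle function does not vanish, they arise locally by lifting parallel hypersurfaces of the first factor to varying heights. This theorem has been extended to higher codimension \cite{MT}, to warped products \cite{GPR}, to products of a Riemannian manifold with a line \cite{LR} and, recently, to products of two space forms \cite{CT}.

If $N$ is a unit normal field, the Jacobi operator $R_N=R(\,\cdot\,,N)N$ of $\Sf^n\times\R$ or $\Hy^n\times\R$ kills $T$ and equals $\pm\|T\|^2$ on the tangent vectors orthogonal to $T$. Tojeiro's condition therefore says that the shape operator $A$ commutes with $R_N$, that is, that the hypersurface is \emph{curvature-adapted} \cite{BV}. The hypersurfaces of \cite{CT} are curvature-adapted as well. In complex space forms this is the class of Hopf hypersurfaces \cite{CR,Mo,Iv,CK}. It was classified in quaternionic projective space by Berndt \cite{Be}, and in $\Sf^2\times\Sf^2$ and $\Hy^2\times\Hy^2$ by Hu, Lu, Yao and Zhang (see the account in \cite{Ko2}). The results of \cite{Be} for quaternionic hyperbolic space and of \cite{Mu} for the Cayley planes assume constant principal curvatures. In higher rank, orbits of Hermann actions are curvature-adapted \cite{GT}, and Koike gave a construction in products of two symmetric spaces \cite{Ko2}. He also proved homogeneity theorems for complete submanifolds with maximal flat sections, under assumptions on their principal curvatures and multiplicities \cite{Ko1}. Here we take up the classification in an arbitrary symmetric space.

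Let $X$ be a simply connected Riemannian symmetric space, $G$ the group generated by its transvections, $K$ the isotropy group of $o\in X$, and $\g=\ka\oplus\p$ the Cartan decomposition. We write $g\cdot a$ for $\Ad(g)a$ and identify $T_{go}X$ with $g\cdot\p$. The metric extends to a nondegenerate invariant symmetric form $\<\,,\>$ on $\g$ with $\ka\perp\p$. The algebra $\g$ is the sum of an abelian ideal, a compact semisimple ideal $\g_c$ and an ideal $\g_n$ of noncompact type.

Fix $0\neq\xi\in\p$, so that $R_\xi=-(\ad\xi)^2|_\p$. Let $\z$ be the centralizer of $\xi$ in $\g$ and write
$$U=\z^\perp=\bigoplus_\mu U_\mu,\qquad U_\mu=\ker\big((\ad\xi)^2-\mu^2\big),$$
where $\mu$ or $\mu/i$ is positive. Set
$$\bb=\{b\in\p:\ [b,\z]=0 \mbox{ and } \ad b \mbox{ is a multiple of } \ad\xi \mbox{ on each } U_\mu\}.$$
This abelian subspace contains $\xi$ and the Euclidean factor. The orbit $\Or=G\cdot\xi$ carries the symplectic form $\omega([a,\eta],[b,\eta])=\<\eta,[a,b]\>$. We call a submanifold $\Lambda\subset\Or$ \emph{adapted} if it is Lagrangian and each $T_\eta\Lambda$ is invariant under $(\ad\eta)^2$.

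Let $K_0$ be the stabilizer of $\xi$ in $K$. For an adapted $\Lambda$, the $\bb$-component of $g^{-1}dg$ turns out to be a closed $1$-form on $\hat\Lambda=\{gK_0\in G/K_0: g\cdot\xi\in\Lambda\}$. Take a leaf $L$ of its kernel and any hypersurface $\gamma\colon\Gamma\to\bb$ (a point if $\dim\bb=1$), and define $f\colon L\times\Gamma\to X$ by
\begin{equation}\label{f}
f(gK_0,s)=g\exp(\gamma(s))\,o.
\end{equation}
For a hypersurface $M$ of $X$, let $M_0$ be the dense open set of points near which the number of distinct eigenvalues of $R_N$ on $TX$ is constant.

\begin{theorem}\label{main}
Wherever it is an immersion, the map \eqref{f} is a curvature-adapted hypersurface. Conversely, every curvature-adapted hypersurface $f\colon M\to X$ has this form near each point of $M_0$. If $M$ is complete and simply connected and $M_0=M$, then $M=L\times\Gamma$ and \eqref{f} holds globally, with $L$ immersed in $G/K_0$ and locally a leaf as above.
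\end{theorem}

In $\Sf^n\times\R$ and $\Hy^n\times\R$, the set $M_0$ contains all points where $T\neq0$. There $\bb$ is a plane and $\Lambda$ is the family of normal geodesics of parallel hypersurfaces $g_s$ of the first factor. Formula \eqref{f} becomes $f(x,s)=(g_{\varphi(s)}(x),a(s))$ for a regular plane curve $(\varphi,a)$. This is Tojeiro's theorem, with no condition on the angle function and with a global version.

The main task is to find the adapted submanifolds. For semisimple $\g$ we consider three types.
\begin{itemize}
\item[(i)] $(\ad\xi)^2$ has only one nonzero eigenvalue, and $\Lambda$ is any Lagrangian submanifold.
\item[(ii)] $\g$ is compact and simple, and $U=U_\mu\oplus U_{2\mu}$ with $U_\mu\ne0$ and $\dim U_{2\mu}=2$. Then $\Or$ is a complex contact manifold, with contact distribution $g\cdot U_\mu$ at $\zeta=g\cdot\xi$ (see \cite{Wo}), and $C_\zeta=\Or\cap g\cdot U_{2\mu}$ is a circle. The submanifold $\Lambda$ is open in $\bigcup_{\zeta\in S}C_\zeta$ for a complex Legendrian submanifold $S\subset\Or$.
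\item[(iii)] $\Lambda$ is open in the orbit of a point $\eta\in\Or$ under the connected group of the fixed algebra $\g^\sigma$, where $\sigma$ is an isometric automorphism of $\g$ with $\sigma^2=1$ and $\sigma\eta=-\eta$.
\end{itemize}
Products of such submanifolds are understood with respect to a decomposition of $\g$ into ideals.

\begin{theorem}\label{compact}
Every adapted submanifold is locally a product of adapted submanifolds of orbits in $\g_c$ and $\g_n$. A submanifold of an orbit in $\g_c$ is adapted if and only if it is locally a product of submanifolds of types {\rm(i)}, {\rm(ii)} and {\rm(iii)}. If $\g_n$ is a sum of algebras $\mathfrak{so}(n,1)$, the same holds for $\g_n$, with type {\rm(i)} and points as the only factors.
\end{theorem}

Theorems \ref{main} and \ref{compact} classify the curvature-adapted hypersurfaces of any product of a Euclidean space, real hyperbolic spaces and a space of compact type. Two cases deserve separate statements.

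\begin{corollary}\label{forms}
Let $X=\R^k\times Q_1\times\dots\times Q_m$, where $Q_i$ has constant curvature $c_i\neq0$. A hypersurface of $X$ is curvature-adapted if and only if, near each point of $M_0$, it is a regular level set of a function $\Phi(t,d_1,\dots,d_r)$ of the following kind. Here $t\in\R^k$, the spaces $Y_1,\dots,Y_r$ are products of disjoint groups of factors $Q_i$, and $d_j$ is the signed distance to a hypersurface of $Y_j$ whose unit normal has components $N_i$ with $c_i\|N_i\|^2$ independent of $i$.
\end{corollary}

The last condition is void when $Y_j$ is a single factor. In general, by type (i), these hypersurfaces correspond to arbitrary Lagrangian submanifolds of a product of spaces of oriented geodesics.

\begin{corollary}\label{hermann}
Let $X$ be irreducible and of compact type, and let $M$ be a connected hypersurface. Suppose that at each point $R_N$ has at least three distinct nonzero eigenvalues, or has two, the larger of multiplicity at least three. Then $M$ is curvature-adapted if and only if there is an involution $\sigma$ of $\g$ such that all Killing fields in $\g^\sigma$ are tangent to $M$.
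\end{corollary}

The hypothesis always holds in the Cayley projective plane, so every curvature-adapted hypersurface there is an open part of a homogeneous one.

In noncompact type there is one more family.
\begin{itemize}
\item[(iv)] $\g$ has real rank one, so that $\Or$ is the space of oriented geodesics of a hyperbolic space. The submanifold $\Lambda$ is Lagrangian, and the map sending each of its geodesics to its final point (or each to its initial point) is tangent to the canonical distribution of the sphere at infinity.
\end{itemize}

\begin{theorem}\label{noncompact}
Let $\g=\g_n$, let $\mathfrak a\subset\p$ be a maximal abelian subspace containing $\xi$, and assume that distinct restricted roots take distinct values at $\xi$. Near each point of a dense open subset, and up to an element of $G$, an adapted submanifold has the form $\Lambda'+\n$. Here $\el\oplus\n$ is a parabolic subalgebra (possibly $\g$) with Levi factor $\el\supset\mathfrak a$, and $\Lambda'$ lies in the orbit of $\xi$ in $\el$ and is a product with one factor for each noncompact simple ideal of $\el$. This factor is
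\begin{itemize}
\item[\rm(a)] of type {\rm(iii)}, if the ideal has real rank at least two;
\item[\rm(b)] of type {\rm(iii)} or {\rm(iv)}, if the ideal is $\mathfrak{sp}(n,1)$, $n\geq2$, or $\mathfrak f_{4(-20)}$;
\item[\rm(c)] of type {\rm(i)}, if the ideal is $\mathfrak{so}(n,1)$;
\item[\rm(d)] the family of normal geodesics of a Hopf hypersurface of complex hyperbolic space, if the ideal is $\mathfrak{su}(n,1)$, $n\geq2$.
\end{itemize}
Conversely, all these submanifolds are adapted.
\end{theorem}

The hypothesis on $\xi$ fails only on finitely many hyperplanes of $\mathfrak a$, and it always holds in rank one. For the description of the hypersurfaces in (d) we refer to \cite{Mo,Iv,CK}. The case we leave open is that of a nongeneric normal vector when some irreducible factor of noncompact type is not real hyperbolic. Theorem \ref{main} applies there too, but we do not list the adapted submanifolds.

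Several ingredients have earlier sources. For Lagrangian Gauss maps see \cite{MO,DM}. Circle bundles as in (ii) were studied by Ejiri and Tsukada \cite{ET}. The passage from $\Lambda'$ to $\Lambda'+\n$ corresponds to the canonical extension of \cite{DV}. The special role of (i) and (ii) was suggested by Yamaguchi's prolongation theorem \cite{Ya}, although our proofs do not use it.

\section{Preliminaries}

The spaces $\z$ and $U_\mu$ are mutually orthogonal and invariant under the Cartan involution $\theta$. We write $\z=\ka_0\oplus\p_0$ and $U_\mu=\ka_\mu\oplus\p_\mu$. The map $\ad\xi$ interchanges $\ka_\mu$ and $\p_\mu$, and the stabilizer of $\xi$ in $G$ fixes $\bb$ pointwise. Subscripts will also denote orthogonal projections.

Let $f\colon M\to X$ be a hypersurface, and write $f=Fo$ and $N=F\cdot h$ with $F\colon M\to G$ and $h\colon M\to\p$. Put $\phi=F^{-1}dF$ and identify a tangent vector $v$ with $\phi_\p(v)$. Then
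\begin{equation}\label{shape}
-Av=dh(v)+[\phi_\ka(v),h],\qquad R_N=-(\ad h)^2.
\end{equation}

Given $\Lambda\subset\Or$ and $g\in G$ with $g\cdot\xi\in\Lambda$, set $V=\{a\in U: g\cdot[a,\xi]\in T\Lambda\}$. Then $\Lambda$ is adapted if and only if $V$ is always the sum of the spaces $V_\mu=V\cap U_\mu$ and the orthogonal complement of $V$ in $U$ is $V^\perp=[\xi,V]$. In that case $\dim V_\mu=\dim\p_\mu$.

Products of adapted submanifolds are adapted. Conversely, suppose that $\g=\g'\oplus\g''$ is an orthogonal sum of ideals and that $V=(V\cap\g')\oplus(V\cap\g'')$ along an adapted $\Lambda$. The two projections of $\Lambda$ then have constant ranks adding up to $\dim\Lambda$, so $\Lambda$ is locally the product of their images, which are adapted.

For the rest of this section, $\g=\g_c$ or $\g=\g_n$, and $\xi$ has a nonzero component in every simple ideal. Since $U+[U,U]$ is an ideal, $U$ generates $\g$ and $\z$ acts faithfully on $U$. Let $\g_\mu\subset\g^\C$ be the $\mu$-eigenspace of $\ad\xi$, so that $U_\mu^\C=\g_\mu\oplus\g_{-\mu}$. For $a,b,c\in U$ put
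$$a*b=[a,b]_U,\qquad\psi(a,b,c)=\<[a,b],c\>.$$

Let $\Lambda$ be adapted, choose locally $F\colon\Lambda\to G$ with $F(\eta)\cdot\xi=\eta$, and put $\phi=F^{-1}dF$. The form $\phi_U$ identifies $T\Lambda$ with the subbundle $V$ of $\Lambda\times U$. The connection $D=d+\ad\phi_\z$ on $\Lambda\times U$ preserves $\<\,,\>$, $*$, $\ad\xi$ and each $U_\mu$. For sections $a,b$ of $V$, the Maurer--Cartan equation gives
\begin{equation}\label{mc}
D_ab-D_ba+a*b\in V,\qquad R^D(a,b)=-\ad([a,b]_\z)|_U.
\end{equation}
In particular,
\begin{equation}\label{br}
[V_\mu,V_\nu]_{U_\kappa}\subset V_\kappa\quad\mbox{if }\kappa\neq\mu,\nu.
\end{equation}

We call $\Lambda$ \emph{nondegenerate} if $V\cap V^\perp=0$. This is automatic for $\g=\g_c$. For $\g=\g_n$ it means that $V$ contains no eigenvector of $\ad\xi$, because $V\cap V^\perp$ is the largest $\ad\xi$-invariant subspace of $V$. For nondegenerate $\Lambda$, let $\sigma$ be the orthogonal reflection of $U$ that fixes $V$. It anticommutes with $\ad\xi$, hence interchanges $\g_\mu$ and $\g_{-\mu}$. Put $E_a=\sigma\circ D_a\sigma$ for $a\in V$.

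\begin{lemma}\label{E}
Let $\Lambda$ be nondegenerate. Then $\sigma$ is an automorphism of $(U,*)$. Each $E_a$ is a skew-symmetric derivation of $(U,*)$ that commutes with $\ad\xi$ and anticommutes with $\sigma$. Moreover,
$$E_ab=E_ba\quad(a,b\in V),\qquad E_aU_\nu=0\quad(a\in V_\mu,\ \nu\neq\mu).$$
If $U=U_\mu\oplus U_{2\mu}$ and $\s=[U_{2\mu},U_{2\mu}]$, then $[\s,\s]$ annihilates the image of $E_a$ for all $a\in V_\mu$.
\end{lemma}

\proof Let $x\in\g_\mu$ and $y\in\g_\nu$ with $\mu/\nu>0$. By \eqref{br}, the component $[x,y]+[\sigma x,\sigma y]$ of $[x+\sigma x,y+\sigma y]$ lies in $V^\C$. Hence $\sigma[x,y]=[\sigma x,\sigma y]$. The alternating form $\psi$ is nonzero on three eigenvectors only if their eigenvalues add up to zero, and then two of these have positive ratio. So $\sigma$ preserves $\psi$, and therefore $*$. Differentiating the algebraic properties of $\sigma$ gives those of $E_a$.

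For a section $b$ of $V$, the vector $E_ab$ is $-2$ times the $V^\perp$-component of $D_ab$. Since $V*V\subset V$, \eqref{mc} yields $E_ab=E_ba$. If $a\in V_\mu$ and $b\in V_\nu$, this vector lies in $U_\mu\cap U_\nu=0$. Thus $E_a$ vanishes on $V_\nu+[\xi,V_\nu]=U_\nu$.

In the last situation, $\s\subset\z$ and $[U_{2\mu},U_\mu]\subset U_\mu$. The derivation $E_a$ kills $U_{2\mu}$, so on $U_\mu$ it commutes with $\ad U_{2\mu}$, and hence with $\ad\s$. The bilinear map $e(x,y)=E_{x+\sigma x}\,y$ on $\g_\mu$ is symmetric. For $B,B'\in\ad\s$ we can therefore compute $e(Bx,B'y)$ in two ways, obtaining $BB'e(x,y)=B'Be(x,y)$. The same argument applies to $\g_{-\mu}$.\qed

\begin{lemma}\label{par}
If $\Lambda$ is nondegenerate and $E=0$, then $\Lambda$ is locally of type {\rm(iii)}.
\end{lemma}

\proof Since $D\sigma=0$, the second formula in \eqref{mc} shows that $\z_+=[V,V]_\z$ commutes with $\sigma$. For $a,b\in U_\mu$ we have $[[\xi,a],[\xi,b]]_\z=-\mu^2[a,b]_\z$, so also $\z_+=[V^\perp,V^\perp]_\z$. Let $\z_-=[V,V^\perp]_\z$. Then $\z=\z_++\z_-$, and
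$$\<\z_+,\z_-\>=\<[\z_+,V],V^\perp\>=0.$$
This orthogonality says in turn that $\z_-$ interchanges $V$ and $V^\perp$.

Extend $\sigma$ to $\g$ by $\pm1$ on $\z_\pm$. It is an isometry, and it respects brackets of $U$ with $U$ and of $\z$ with $U$. As $\z$ acts faithfully on $U$, it is an automorphism and $\sigma\xi=-\xi$.

Consider the family of automorphisms $\tilde\sigma=\Ad(F)\,\sigma\Ad(F)^{-1}$. Its derivative along $a\in V$ vanishes on $F\cdot U$, because $D\sigma=0$ and $\ad a$ commutes with $\sigma$. Since $U$ generates $\g$, the automorphism $\tilde\sigma$ is constant. Finally, $\tilde\sigma\eta=-\eta$ and $T_\eta\Lambda=F\cdot[V,\xi]=[\g^{\tilde\sigma},\eta]$ for all $\eta\in\Lambda$.\qed

\section{The proofs}

\noindent{\em Proof of Theorem \ref{main}:}
Let $\Lambda$ be adapted. Left translation identifies the tangent spaces of $\hat\Lambda$ with $V\oplus\p_0$, so $\dim\hat\Lambda=\dim X$. For $b\in\bb$ and $a,a'\in V+\z$, the number $\<b,[a,a']\>$ is a linear combination of the numbers $\<\xi,[a_{U_\mu},a'_{U_\mu}]\>$, all of which vanish. By the Maurer--Cartan equation, the $\bb$-component of $g^{-1}dg$ is closed.

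Let $F=g\exp\gamma$ be a local lift of \eqref{f}. Modulo $\ka_0$, the image of $\phi$ is
$$V\oplus(\p_0\cap\bb^\perp)\oplus\gamma_*T\Gamma,$$
where $V$ is taken at $F$, and $\phi_\bb=d\gamma$. So $f$ is an immersion exactly where each $V_\mu$ is a graph over $\p_\mu$. There $N=F\cdot h$, with $h\in\bb$ a unit normal of $\gamma$. If $v\in\p_\mu$, then $d\gamma(v)=0$, hence $dh(v)=0$, and $\phi_\ka(v)\in\ka_\mu+\ka_0$. By \eqref{shape}, $A$ preserves each $\p_\mu$. Being symmetric, it also preserves $\p_0\cap h^\perp$. As $R_N$ is a scalar on each of these spaces, $f$ is curvature-adapted.

For the converse, write $f=Fo$ and $N=F\cdot h$, with $h$ in a fixed closed Weyl chamber of a maximal abelian subspace of $\p$. The map $h$ is unique and continuous. The eigenvalues of $R_N$ are $0$ and the numbers $\pm\alpha(h)^2$, where $\alpha$ is a positive restricted root and the sign depends on the type of its factor. Let $x_0\in M_0$ and $\xi=h(x_0)$. Near $x_0$, exactly the same equalities hold among these numbers as at $x_0$. Hence $h$ takes values in the open cone $C$ of those elements of $\bb$ in the chamber for which $(\ad h)^2$ has the same eigenspaces as $(\ad\xi)^2$. The set $G\cdot C\subset TX$ is a submanifold diffeomorphic to $G/K_0\times C$. Thus $h$ and $FK_0$ are uniquely defined smooth maps, and locally $F$ can be taken smooth.

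The operator $A$ preserves $\p_0\cap h^\perp$ and each $\p_\mu$, while $\ad h$ is a nonzero multiple of $\ad\xi$ on $U_\mu$. So \eqref{shape} gives
\begin{equation}\label{conv}
\begin{array}{ll}
\phi_\ka(v)\in\ka_0&\mbox{for }v\in\p_0\cap h^\perp,\\[.5ex]
\phi_\ka(v)\in\ka_\mu+\ka_0\ \mbox{ and }\ Av=[h,\phi_\ka(v)]&\mbox{for }v\in\p_\mu.
\end{array}
\end{equation}
The image of $\phi_U$ is therefore a sum of graphs $V_\mu\subset U_\mu$ over the spaces $\p_\mu$. For $v,w\in\p_\mu$ we have
$$\<h,[\phi(v),\phi(w)]\>=\<Av,w\>-\<Aw,v\>=0.$$
It follows that $F\cdot\xi$ has constant rank and that its image is locally an adapted submanifold $\Lambda$. The map $FK_0$ immerses $M$ as a hypersurface of $\hat\Lambda$.

Let $u$ be a local primitive of $\phi_\bb$ on $\hat\Lambda$ and put $L=u^{-1}(0)$. Then $(gK_0,b)\mapsto g\exp(b)K_0$ is a local diffeomorphism $L\times\bb\to\hat\Lambda$ under which $u$ becomes the second projection. On $M$, the differential of $u$ has image $\bb\cap h^\perp$. Hence $u(M)$ is locally a hypersurface $\gamma(\Gamma)$ of $\bb$, and $M$ is open in $L\times\Gamma$. This is \eqref{f}.

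Under the global assumptions, $FK_0$ and $u$ are defined on all of $M$. By \eqref{conv}, the fields $F\cdot b$, $b\in\bb$, are parallel in $X$ along the distribution $\mathcal D=F\cdot(\bb\cap h^\perp)$. Since $N\in F\cdot\bb$, the distribution $\mathcal D$ is totally geodesic in $M$. Its orthogonal complement $\ker du$ is integrable. By \cite{BH}, a complete simply connected manifold with a totally geodesic foliation whose orthogonal distribution is integrable is diffeomorphic to a product, in such a way that the two foliations are the product foliations. So $M=L\times\Gamma$, and $u=\gamma$ depends only on the second variable. By \eqref{conv}, $F\exp(-u)K_0$ depends only on the first.\qed

\noindent{\em Proof of Theorem \ref{compact}:}
Each $U_\mu$ lies in $\g_c$ or in $\g_n$, which gives the first splitting. On $\mathfrak{so}(n,1)$, the operator $(\ad\xi)^2$ has at most one nonzero eigenvalue. Grouping the ideals by this eigenvalue proves the last assertion.

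Type (i) is obviously adapted. In type (iii), $\sigma$ anticommutes with $\ad\eta$. It therefore preserves the eigenspaces of $(\ad\eta)^2$, and on those with nonzero eigenvalue $\ad\eta$ interchanges the two orthogonal eigenspaces of $\sigma$. So type (iii) is adapted. Type (ii) is treated in Step 4.

Now let $\Lambda$ be adapted and $\g=\g_c$. We discard the simple ideals in which $\xi$ vanishes, denote the others by $\g^j$, and put $U^j=U\cap\g^j$.

\smallskip
\emph{Step 1: splitting.} Call $U'\subset U$ a \emph{summand} if $U'*U''=0$, where $U''$ is its orthogonal complement in $U$. If $U'$ is also $\z$-invariant, then $[U',U'']_\z=0$, so $[U',U'']=0$. The subalgebra generated by $U'$ is then an ideal centralized by $U''$. Hence \emph{every $\z$-invariant summand is a sum of some of the $U^j$.}

This applies to $U^0=\{a\in U:a*U=0\}$. If $U^j\subset U^0$, it applies to each $U^j\cap U_\mu$ as well, so $(\ad\xi)^2$ has a single eigenvalue on $U^j$.

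The orthogonal projection $\Pi$ onto a summand satisfies $\psi(\Pi a,b,c)=\psi(a,\Pi b,c)=\psi(a,b,\Pi c)$. For two such projections we get
$$\psi(\Pi\Pi'a,b,c)=\psi(a,\Pi b,\Pi'c)=\psi(\Pi'\Pi a,b,c).$$
Hence projections onto summands contained in $(U^0)^\perp$ commute, and $(U^0)^\perp$ is the orthogonal sum of its finitely many minimal summands. The connected group of $\z$ permutes these, so it preserves each of them. They are therefore exactly the $U^j$ not contained in $U^0$.

By Lemma \ref{E}, $\sigma$ preserves each $U^0\cap U_\mu$ and permutes the remaining $U^j$, in a locally constant way. Thus $\Lambda$ is locally a product, and the factors coming from $U^0$ are of type (i). Two cases remain: either $\g=\g^1\oplus\g^2$ and $\sigma U^1=U^2$, or $\g$ is simple and $U^0=0$.

\smallskip
\emph{Step 2: two ideals.} Here $E_a$ preserves $U^1$ and $U^2$, and the projection $\pi\colon V\to U^1$ is bijective. The form $\<E_a\pi b,\pi c\>$ on $V$ is symmetric in $a,b$ and skew in $b,c$, so it vanishes. As $E_a$ anticommutes with $\sigma$, we get $E=0$. By Lemma \ref{par}, $\Lambda$ is of type (iii).

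\smallskip
\emph{Step 3: one ideal.} If $E$ vanishes identically, Lemma \ref{par} applies again. Otherwise, fix a point and a $\mu$ with $E_a\neq0$ for some $a\in V_\mu$. We show that $\xi$ is as in (ii).

Let $W\subset U_\mu$ be the smallest $\z$-invariant subspace containing the images of all $E_a$ with $a\in V_\mu$. These skew derivations vanish on $W^\perp$, so $\psi(E_aU,W^\perp,W^\perp)=0$. By invariance, $\psi(W,W^\perp,W^\perp)=0$. Let $U'=W+W*W$, with orthogonal complement $U''$. Both $\psi(W,U'',W)$ and $\psi(W,U'',W^\perp)$ vanish, so $[W,U'']=0$. Since $[W,W]$ is $\ad\xi$-invariant, it contains $W*W$, and so $[U',U'']=0$. By Step 1, $U'=U$. In other words,
$$U=U_\mu\oplus U_{2\mu},\qquad W=U_\mu,\qquad U_{2\mu}=U_\mu*U_\mu\neq0.$$
Let $\s=[U_{2\mu},U_{2\mu}]$, an ideal of $\z$. The subspace of $U$ killed by $[\s,\s]$ is $\z$-invariant, so by Lemma \ref{E} it contains $W$. As $W$ generates $\g$, the algebra $\s$ is abelian.

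Choose a Cartan subalgebra containing $\xi$, and order the roots so that those with $\alpha(\xi)/\mu>0$ are positive. Let $\delta$ be the highest root. A highest weight vector for $\z^\C$ in $\g_{2\mu}$ is one for $\g^\C$, so $\g_{2\mu}$ is an irreducible $\z^\C$-module. If its dimension exceeded one, it would have a weight $\delta-\alpha$ with $\alpha$ a root of $\z^\C$. Then $\s^\C$ would contain root vectors for both $\alpha$ and $-\alpha$, and would not be abelian. Hence $\dim U_{2\mu}=2$.

\smallskip
\emph{Step 4: type {\rm(ii)}.} Let $\xi$ be as in (ii), with $\delta$ as above. We first check that $\xi=\mu\delta^\vee$. If $\alpha(\xi)=0$, then $\delta\pm\alpha$ are not roots, so $\<\alpha,\delta^\vee\>=0$. No nonzero vector of $\g_\mu$ commutes with $\g_\mu$, since otherwise $\g_\mu$ would contain a highest weight vector of $\g^\C$. So if $\alpha(\xi)=\mu$, then $\delta-\alpha$ is a root. Both $\<\alpha,\delta^\vee\>$ and $\<\delta-\alpha,\delta^\vee\>$ are at most $1$, so both equal $1$.

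Rescale so that $\mu=i$. Then $\R\xi\oplus U_{2\mu}\cong\mathfrak{su}(2)$, and $\z=\R\xi\oplus\mathfrak c$, where $\mathfrak c$ is the centralizer of this subalgebra. Fix $w\in U_{2\mu}$ with $\|w\|=\|\xi\|$ and put $w'=\frac12[\xi,w]$. The elements $\xi,w,w'$ are conjugate, and they act on $U_\mu$ as quaternion units $I_1,I_2,I_3$. In particular $U_{2\mu}=U_\mu*U_\mu$, and the contact distribution at $w$ is again $U_\mu$, with complex structure $\pm I_2$.

Let $\Lambda$ be adapted. After multiplying $F$ by a map into $\exp\R\xi$, we may assume that $V_{2\mu}=\R w$. By \eqref{br}, $\<w',[V_\mu,V_\mu]\>=0$. Thus $I_3V_\mu$ and $I_1V_\mu$ both equal the orthogonal complement of $V_\mu$ in $U_\mu$, and so $I_2V_\mu=V_\mu$. Every $E_a$ kills $U_{2\mu}$: for $a\in V_\mu$ this is in Lemma \ref{E}, and the derivation $E_w$ kills $U_\mu$, hence also $U_\mu*U_\mu$. Therefore $Dw=0$, and the map $\zeta=F\cdot w$ has differential $F\cdot[\phi_U,w]$, with image $F\cdot V_\mu$. So $\zeta(\Lambda)$ is locally a complex Legendrian submanifold $S$, with $\dim S=\dim\Lambda-1$, and $F\cdot\xi\in C_\zeta$.

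Conversely, let $S$ be complex Legendrian. On the circle bundle $\{(\zeta,\eta):\zeta\in S,\ \eta\in C_\zeta\}$, choose locally $F$ with $F\cdot w=\zeta$ and $F\cdot\xi=\eta$. As $d\zeta=F\cdot[\phi,w]$ is tangent to the contact distribution, $\phi$ takes values in $\mathfrak c+\R w+U_\mu$. The image of $\phi_U$ is $V_\mu\oplus\R w$, where $V_\mu\subset U_\mu$ has half the dimension and $\R w$ comes from the circles. Differentiating $\<\phi,\xi\>=0$ gives $\<\xi,[V_\mu,V_\mu]\>=0$. Hence $\eta$ immerses the circle bundle as an adapted submanifold. By dimension, the submanifold $\Lambda$ of the preceding paragraph is open in it.\qed

\noindent{\em Proof of Corollary \ref{forms}:}
Group the factors on which $\xi\neq0$ according to the value of $c_i\|\xi_i\|^2$. Let $Y_j$ be the product of the $j$-th group and $\xi^j$ the component of $\xi$ in it. Then $\bb=\R^k\oplus\bigoplus_j\R\xi^j$, and an adapted $\Lambda$ is locally a product of submanifolds $\Lambda_j$ of type (i). Where \eqref{f} is an immersion, $\hat\Lambda\to X$ is a local diffeomorphism. There the primitive $u$ becomes $(t,d_1,\dots,d_r)$, where $d_j$ is a function on $Y_j$ with unit gradient $g\cdot\xi^j/\|\xi^j\|$. This gives the stated form.

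Conversely, for a hypersurface of $Y_j$ as in the statement, $h$ is constant and $R_N$ has one nonzero eigenvalue. By \eqref{shape} it is curvature-adapted, so it comes from some $\Lambda_j$. Rescale the $\Lambda_j$ so that their eigenvalues are distinct and apply Theorem \ref{main} to their product. The resulting hypersurface is curvature-adapted on $M_0$, hence everywhere by continuity.\qed

\noindent{\em Proof of Corollary \ref{hermann}:}
Regard $N$ as a map into $\g$. By \eqref{shape}, $dN(v)=-Av+[v,N]$. The Killing fields in $\g^\sigma$ are tangent to $M$ if and only if $\sigma N=-N$.

Suppose that $\sigma N=-N$, and work at a point with $N=\xi$. The $(-1)$-eigenspace $U^-$ of $\sigma$ in $U$ is the sum of its intersections with the $U_\mu$, each of half the dimension. It contains the vectors $dN(v)_U$, whose $\ka$-components $[v,\xi]$ fill $U\cap\ka$. So an element of $U^-$ is determined by its $\ka$-component. It follows that $(Av)_U=0$ for $v\in\p_0$ and $(Av)_U\in\p_\mu$ for $v\in\p_\mu$. As $A$ is symmetric, $M$ is curvature-adapted.

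Now let $M$ be curvature-adapted. Either $\g$ is simple, or it is the sum of two simple ideals on which $(\ad N)^2$ has the same spectrum. So the hypothesis excludes factors of types (i) and (ii). Near each $x\in M_0$, Theorems \ref{main} and \ref{compact} give an involution $\sigma_x$ with $\sigma_x(F\cdot\xi)=-F\cdot\xi$. Since $\ad N$ is an odd polynomial in $\ad(F\cdot\xi)$, we have $\sigma_xN=-N$ near $x$.

It remains to cross $M\setminus M_0$. For $x$ near any $x_0\in M$, let $\tilde U(x)$ be the sum of the eigenspaces of $(\ad N(x))^2$ whose eigenvalues are close to the nonzero ones at $x_0$. This is a smooth bundle whose fibres generate $\g$. For $x\in M_0$, the $(-1)$-eigenspace of $\sigma_x$ in $\tilde U(x)$ is $dN(\tilde U(x)\cap T_xM)$, which depends smoothly on $x$ on a whole neighbourhood of $x_0$. Hence $\sigma_x$ is unique, and $x\mapsto\sigma_x$ extends smoothly to $M$. Its derivative vanishes on $M_0$, so it is constant.\qed

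\noindent{\em Proof of Theorem \ref{noncompact}:}
By hypothesis, the spaces $U_\mu$ are the sums $U_\alpha=\g_\alpha\oplus\g_{-\alpha}$ of real restricted root spaces. For a root $\alpha$, let $W_\alpha=V\cap\g_\alpha$, and let $P_\alpha\supset W_\alpha$ be the projection of $V\cap U_\alpha$ to $\g_\alpha$. As $V$ is Lagrangian, $W_{-\alpha}$ is the annihilator of $P_\alpha$ in $\g_{-\alpha}$. In particular, $P_\alpha$ and $P_{-\alpha}$ are not both zero. For linearly independent $\alpha,\beta$, formula \eqref{br} gives
\begin{equation}\label{PW}
[P_\alpha,P_\beta]\subset P_{\alpha+\beta},\qquad[W_\alpha,P_\beta]\subset W_{\alpha+\beta}.
\end{equation}
Every $0\neq x\in\g_\alpha$ spans a copy of $\mathfrak{sl}(2,\R)$ together with $\theta x$ and $[x,\theta x]$. So, for independent $\alpha,\beta$,
\begin{equation}\label{sl}
(\ad x)^k\colon\g_\beta\to\g_{s_\alpha\beta}\ \mbox{ is bijective if }\ k=-\<\beta,\alpha^\vee\>>0,
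\end{equation}
where $s_\alpha$ is the reflection in $\alpha$.

\smallskip
\emph{Step 1: the parabolic subalgebra.} Let $\Psi$ be the set of roots $\alpha$ such that $W_{\alpha'}=\g_{\alpha'}$ for all roots $\alpha'$ that are positive multiples of $\alpha$. Then $\Psi\cap-\Psi=\emptyset$. If $-\alpha\notin\Psi$, then $P_{\alpha'}\neq0$ for some such $\alpha'$. By \eqref{PW} and \eqref{sl}, $s_\alpha$ then maps $\{\beta\in\Psi:\<\beta,\alpha\><0\}$ into $\Psi$. For $\rho=\sum_{\beta\in\Psi}\beta$ it follows that $\<\rho,\alpha\>\geq0$ whenever $-\alpha\notin\Psi$, with strict inequality if $\alpha\in\Psi$. Hence $\Psi=\{\alpha:\<\rho,\alpha\>>0\}$. Thus $\n=\sum_{\alpha\in\Psi}\g_\alpha$ is the nilradical of a parabolic subalgebra $\el\oplus\n$, and $V=(V\cap\el)\oplus\n$.

Under small displacements of the point, $\Psi$ can only shrink, so it is locally constant on a dense open set. There $\phi$ takes values in $\el\oplus\n$. Up to an element of $G$, the map $F$ then takes values in the corresponding connected subgroup. The orbit of $\xi$ under this subgroup is $\Or_\el+\n$, where $\Or_\el$ is the orbit in $\el$, because $\ad\xi$ is invertible on $\n$. The tangent spaces of $\Lambda$ contain $\n$, so locally $\Lambda=\Lambda'+\n$ with $\Lambda'\subset\Or_\el$. Projecting $F$ to the Levi subgroup shows that $\Lambda'$ is adapted, with $V\cap\el$ in place of $V$. Conversely, if $\Lambda'$ is adapted, then so is $\Lambda'+\n=\exp(\n)\cdot\Lambda'$, as one sees at the points of $\Lambda'$.

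The submanifold $\Lambda'$ splits along the simple ideals of $\el$. We may therefore assume that $\g$ is simple and $\Psi=\emptyset$. Case (c) is clear. Case (d) follows from Theorem \ref{main} and Remark \ref{rem}(i), since curvature-adapted means Hopf in complex hyperbolic space.

\smallskip
\emph{Step 2: rank at least two.} As $\Psi=\emptyset$, formulas \eqref{PW} and \eqref{sl} show that $\dim W_\beta$ and $\dim P_\beta$ do not change when $\beta$ is replaced by $s_\alpha\beta$, for $\alpha$ independent of $\beta$.

Suppose that some $W_\alpha\neq0$. Applying \eqref{sl} with $x\in W_\alpha$, we get $\dim P_\beta\leq\dim W_{s_\alpha\beta}$ for independent $\beta$ with $\<\beta,\alpha\><0$. So $P_\beta=W_\beta$ for all $\beta$ neither proportional nor orthogonal to $\alpha$. For each such $\beta$, one of $W_{\pm\beta}$ is nonzero, and we can repeat the argument. Since the root system is irreducible, $P_\beta=W_\beta$ for all roots.

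Choose adjacent simple roots $\alpha,\beta$ with $\|\alpha\|\geq\|\beta\|$. The $\alpha$-string through $\beta$ is $\{\beta,\alpha+\beta\}$, and $\pm\alpha$ are the only roots proportional to $\alpha$. Changing both signs if necessary, we may assume that $W_\beta\neq0$. For $0\neq y\in P_{-\alpha}$, the map $\ad y$ sends $W_{\alpha+\beta}$ onto $W_\beta$, and $\ad\theta y\circ\ad y$ is a scalar on $\g_{\alpha+\beta}$. Hence $[\theta y,W_\beta]\subset W_{\alpha+\beta}$. Moreover, $\g_\alpha=P_\alpha+\theta P_{-\alpha}$. Indeed, for the inner product $(x,y)=-\<x,\theta y\>$, the orthogonal complement of $\theta P_{-\alpha}$ in $\g_\alpha$ is $W_\alpha\subset P_\alpha$. We conclude that $[\g_\alpha,W_\beta]\subset W_{\alpha+\beta}$. For $0\neq y\in W_\beta$ and $k=-\<\alpha,\beta^\vee\>$ this gives
$$\g_{s_\beta\alpha}=(\ad y)^k\g_\alpha\subset W_{s_\beta\alpha}.$$
Therefore $W_\alpha=\g_\alpha$ and $\alpha\in\Psi$, a contradiction.

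So all $W_\alpha$ vanish, and $\Lambda$ is nondegenerate. For $a\in V\cap U_\alpha$, the derivation $E_a$ vanishes on $U'=\sum_{\beta\notin\R\alpha}\g_\beta$ and on every other $U_\beta\neq U_\alpha$. Since $U'+[U',U']$ is a nonzero ideal, $U_\alpha\subset U'*U'$. Hence $E=0$, and Lemma \ref{par} gives (a).

\smallskip
\emph{Step 3: case {\rm(b)}.} The roots are $\pm\alpha$ and $\pm2\alpha$, and $m=\dim\g_{2\alpha}$ is $3$ or $7$. Let $z_1,\dots,z_m$ be an orthogonal basis of $\g_{2\alpha}$, and define $J_i$ on $\g_\alpha$ by $(J_ix,y)=(z_i,[x,y])$. When the $z_i$ have a suitable common length, the $J_i$ are anticommuting complex structures with $J_1\cdots J_m=\pm1$, given by quaternion or octonion multiplication (see \cite{CDKR}).

By the spectral theorem for Lagrangian subspaces, there is an orthogonal decomposition $\g_\alpha=\bigoplus_tB_t$, with $t\in\R\cup\{\infty\}$, such that $V\cap U_\alpha$ is spanned by the vectors $x+t\theta x$, $x\in B_t$. For $t=\infty$ this expression means $\theta x$. Likewise, we can choose the $z_i$ so that $V\cap U_{2\alpha}$ is spanned by vectors $z_i+\tau_i\theta z_i$. By \eqref{br}, if $(J_iB_t,B_{t'})\neq0$, then $\{t,t'\}=\{0,\infty\}$ or $tt'=\tau_i$. Consequently:
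\begin{itemize}
\item if $\tau_i\neq0,\infty$, then $J_i$ interchanges $B_0$ and $B_\infty$;
\item if $\tau_i\in\{0,\infty\}$, then $J_i(B_{\tau_i}^\perp)\subset B_{\tau_i}$, so $2\dim B_{\tau_i}\geq\dim\g_\alpha$.
\end{itemize}

Suppose that the $\tau_i$ are neither all $0$ nor all $\infty$. If one of them is $0$ or $\infty$, these two statements force $\g_\alpha=B_0\oplus B_\infty$, with summands of equal dimension. So in every case each $J_i$ interchanges $B_0$ and $B_\infty$. As $m$ is odd and $J_1\cdots J_m=\pm1$, we get $B_0=B_\infty=0$. Then no $\tau_i$ is $0$ or $\infty$, and $\Lambda$ is nondegenerate near the point.

For $a\in V\cap U_{2\alpha}$ we have $E_a=0$, because $U_{2\alpha}=U_\alpha*U_\alpha$. For $i\neq j$, the element $[z_i,\theta z_j]\in\s$ acts on $\g_\alpha$ as a nonzero multiple of $J_iJ_j$, and $[J_1J_2,J_2J_3]=-2J_1J_3$ is invertible. By Lemma \ref{E}, for $a\in V\cap U_\alpha$ the map $E_a$ vanishes on $\g_\alpha$, and hence on $\sigma\g_\alpha=\g_{-\alpha}$. So $E=0$, and $\Lambda$ is locally of type (iii).

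On the interior of the remaining set, $V$ contains $\g_{2\alpha}$ or $\g_{-2\alpha}$, say the former. For a Lagrangian $V$, this is equivalent to $V\subset\g_{-\alpha}+\g_\alpha+\g_{2\alpha}$, and it implies $V=(V\cap U_\alpha)\oplus\g_{2\alpha}$. Now $\z+\g_\alpha+\g_{2\alpha}$ is the isotropy algebra of one endpoint of the geodesic $\xi$, and $\g_{-\alpha}$ defines the canonical distribution at that endpoint. Thus the condition is exactly (iv), and every submanifold of type (iv) is adapted.\qed

\begin{remarks}\label{rem}{\em
(i) Every adapted $\Lambda$ does produce hypersurfaces. Fix $gK_0\in L$. The Lagrangian space $V_\mu$ has a basis $r_jy_j+s_j[\xi,y_j]$, where the $y_j$ form an orthonormal basis of $\p_\mu$. Let $b\in\bb$, with $\ad b=c\ad\xi$ on $U_\mu$. Replacing $g$ by $g\exp b$ changes the $\p$-components of this basis into
$$\big(r_j\cosh(c\mu)-s_j\mu\sinh(c\mu)\big)y_j.$$
So $f$ is an immersion at $(gK_0,s)$ unless $\gamma(s)$ lies on a locally finite union of affine hyperplanes of $\bb$.

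\medskip\noindent
(ii) The set $M_0$ cannot be replaced by $M$ in Theorem \ref{main}. In $\Sf^n\times\R$ or $\Hy^n\times\R$, the graph of a sum of radial bump functions with disjoint supports is curvature-adapted. Near a strict local maximum it is not of the form \eqref{f}, since in \eqref{f} the height is constant along $L$.

\medskip\noindent
(iii) Type (iv) includes the following envelopes of horospheres. Let $X$ be a quaternionic or Cayley hyperbolic space, with curvature between $-4$ and $-1$. Let $B_t$ be the Busemann functions of a regular curve at infinity that is tangent to the canonical distribution, and put $\Phi(p,t)=B_t(p)-r(t)$ for a smooth function $r$. Near a point where $\Phi=\Phi_t=0\neq\Phi_{tt}$, solve $\Phi_t=0$ for $t=t(p)$ and set $u(p)=\Phi(p,t(p))$. Then $N=\operatorname{grad}u=\operatorname{grad}B_t$, and
$$\operatorname{Hess}u=\sqrt{-R_N}-\frac{\<Y,\cdot\,\>\,Y}{\Phi_{tt}},\qquad Y=\partial_t\operatorname{grad}B_t\neq0.$$
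The tangency condition says that $R_NY=-Y$. So the hypersurface $u=0$ is curvature-adapted. Its mean curvature is a nonconstant affine function of $\|Y\|^2/\Phi_{tt}$. The vector $Y$ is tangent to the hypersurface and $dt(Y)\neq0$. Hence the derivative of the mean curvature along $Y$ can be made nonzero by changing $r'''$ at one point. These spaces therefore have curvature-adapted hypersurfaces with nonconstant principal curvatures, unlike their compact duals.}
\end{remarks}

\end{document}
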